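\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ed}{\mathbf{d}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FL}{\mathbb{F}\mathrm{L}}
\newcommand{\Sl}{\mathbf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\dist}{\mathrm{dist}}

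\begin{document}

\title[Robust Stability in Simple Mechanical Systems]{A Necessary and
Sufficient Form of the Reduced Energy-Momentum Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a test on configuration space for the stability of relative
equilibria of simple mechanical systems with arbitrary isotropy. If the
momentum isotropy group is compact, the test is necessary and sufficient
for stability to persist under $C^2$-small invariant perturbations of the
Hamiltonian. It applies in cases where every augmented Hessian is
indefinite. A sufficient condition is also obtained for arbitrary proper
actions and momentum values.
\end{abstract}

\maketitle

\section{Introduction}

The steady motions of a Hamiltonian system with symmetry group $G$, those
carried along by a one-parameter group of symmetries, are its relative
equilibria. Their stability is usually understood modulo the stabilizer
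$G_\mu$ of the momentum value $\mu$, and is usually proved with the
Energy-Momentum Method \cite{Patrick}. One subtracts from the energy the
component of the momentum along the velocity of the motion, and checks that
the Hessian of the resulting function is definite on the symplectic normal
space.

At a point with continuous isotropy the velocity is not unique. Lerman and
Singer \cite{LeSi} and Ortega and Ratiu \cite{OrRa99} showed that the
method remains valid for velocities orthogonal to the isotropy algebra.
Montaldi and Rodr\'{\i}guez-Olmos \cite{MoRo11,MoRo15} later showed, building
on the topological criterion of \cite{Montaldi}, that any velocity will
do. These results need $G_\mu$ to be compact, or at least to preserve an
inner product. Without such a hypothesis the method can fail. A theory for
general groups was developed for free actions by Patrick, Roberts and Wulff
\cite{PRW04}, who also studied axisymmetric motions with Euclidean
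symmetry \cite{PRW08}.

For simple mechanical systems, whose Hamiltonian is the sum of a kinetic and
a potential energy on a cotangent bundle, the computations can be moved to
configuration space. This is the reduced Energy-Momentum Method of Simo,
Lewis and Marsden \cite{SiLeMar}, which has a Lagrangian counterpart in
\cite{Lewis}. Rodr\'{\i}guez-Olmos \cite{Ro} extended it to singular momentum
values with $G_\mu$ compact. His theorem asks for one velocity that makes a
certain quadratic form positive on all admissible variations of the
configuration.

All these tests are only sufficient, and it is natural to ask for the best
possible one. We find it by exchanging the quantifiers in \cite{Ro}, so that
each variation may use its own velocity. For compact $G_\mu$ the resulting
condition is \emph{equivalent} to robust $G_\mu$-stability, that is, to
stability for all $C^2$-close invariant Hamiltonians having the same
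relative equilibrium. For an arbitrary group it is equivalent to robust
stability within the momentum level set. With non-Abelian isotropy it can
hold although no velocity satisfies the tests of
\cite{LeSi,OrRa99,MoRo11,Ro}. We also remove all hypotheses on $G_\mu$ from
the sufficient condition, at the price of testing some variations of the
momentum as well.

Section 2 fixes the notation and recalls the results that we use or extend.
Section 3 studies the Hessian on the zero cone of the symplectic normal
space, and contains the two technical ingredients: a minimax formula and a
construction of unstable resonances by invariant theory. The main result,
Theorem \ref{main}, is stated and proved in Section 4, and Section 5 applies
it to an example out of reach of the earlier Hessian tests. Section 6 treats
arbitrary momentum values, in Theorem \ref{general}. Section 7 compares the
results with the literature and describes their limits.

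\section{Relative equilibria and robust stability}

Let a Lie group $G$ act properly on a finite dimensional symplectic manifold
$(\PP,\omega)$, with equivariant momentum map $\J:\PP\to\g^*$, and let $h$
be a smooth invariant function. Our convention is
$\omega(X_h,\cdot)=\ed h$. A dot denotes both group actions and
infinitesimal actions, the action on $\g^*$ being the coadjoint one.

Fix a relative equilibrium $z$, and put $\mu=\J(z)$ and $K=G_z$, a compact
group with Lie algebra $\kk$. A \emph{velocity} of $z$ is an element
$\eta\in\g$ with $X_h(z)=\eta\cdot z$. Equivalently, $z$ is a critical point
of $h_\eta=h-\langle\J,\eta\rangle$. The velocities form an affine subspace
of $\g_\mu$ parallel to $\kk$.

\begin{defn}
Let $G'$ be $G$ or $G_\mu$. We call $z$ \emph{$G'$-stable} if, given a
$G'$-invariant neighbourhood of $z$, all solutions starting close enough to
$z$ remain in it. We call $z$ \emph{leafwise stable} if this holds with
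$G'=G_\mu$ for the solutions lying in $\J^{-1}(\mu)$.

Fix a compact neighbourhood $\mathcal C$ of $z$. One of these properties
holds \emph{robustly} if there is $\epsilon>0$ such that it holds for every
smooth invariant $h'$ which has $z$ as a relative equilibrium and satisfies
$\|h'-h\|_{C^2(\mathcal C)}<\epsilon$.
\end{defn}

Choose a $K$-invariant splitting $\g=\kk\oplus\pp\oplus\nn$ with
$\g_\mu=\kk\oplus\pp$, and use it to regard $\kk^*$ and $\pp^*$ as subspaces
of $\g^*$. From now on $\xi$ is the unique velocity lying in $\pp$, called
the orthogonal velocity. The \emph{symplectic normal space}
$N=\ker T_z\J/\g_\mu\cdot z$ is a symplectic representation of $K$, with
symplectic form $\omega_N$ and quadratic momentum map $\J_N:N\to\kk^*$. We
will need the Marle--Guillemin--Sternberg normal form.

\begin{thm}[see \cite{BaLe} and {\cite[Chapter 7]{OrRabook}}]\label{MGS}
An invariant neighbourhood of $z$ is equivariantly diffeomorphic to a
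neighbourhood of the zero section of $G\times_K(\pp^*\times N)$, in such a
way that $z=[e,0,0]$ and
$\J([g,\rho,w])=g\cdot(\mu+\rho+\J_N(w))$. The pull-back of $\omega$ to
$G\times\pp^*\times N$ takes at $(e,\rho,w)$, on the vectors
$(\lambda_j,\rho_j,w_j)$, $j=1,2$, the value
\begin{equation}\label{MGSform}
\begin{split}
&\langle\rho_2+T_w\J_N(w_2),\lambda_1\rangle
-\langle\rho_1+T_w\J_N(w_1),\lambda_2\rangle\\
&\qquad+\langle\mu+\rho+\J_N(w),[\lambda_1,\lambda_2]\rangle
+\omega_N(w_1,w_2).
\end{split}
\end{equation}
\end{thm}

Write $\bar h(\rho,w)=h([e,\rho,w])$. For $\zeta\in\kk$, the function
$h_{\xi+\zeta}([e,0,w])$ equals $\bar h(0,w)-\langle\J_N(w),\zeta\rangle$ up
to a constant. Hence
$$\bar h(0,w)=h(z)+q(w)+O(|w|^3)$$
for a $K$-invariant quadratic form $q$ on $N$. For a velocity $\eta$, the
derivative of $h_\eta$ along the generator of $\lambda\in\g$ is
$\langle\J,[\lambda,\eta]\rangle$, whose differential vanishes on
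$\ker T_z\J$. So $\ed_z^2h_\eta$ descends to $N$. If $u\in\ker T_z\J$
represents $w\in N$, then
\begin{equation}\label{hessN}
\tfrac12\,\ed_z^2h_{\xi+\zeta}(u,u)=q(w)-\langle\J_N(w),\zeta\rangle,
\qquad\zeta\in\kk .
\end{equation}
The theorem of \cite{MoRo11} states that if $G_\mu$ is compact and
\eqref{hessN} is definite on $N$ for some $\zeta$, then $z$ is
$G_\mu$-stable.

In a \emph{simple mechanical system}, $G$ acts properly and isometrically on
a Riemannian manifold $Q$, and $\PP=T^*Q$ carries the lifted action. Let
$\tau:T^*Q\to Q$ be the projection and $\FL:TQ\to T^*Q$ the isomorphism
given by the metric. Then
$$h(p)=\tfrac12\|p\|^2+V(\tau(p)),\qquad
\langle\J(p),\lambda\rangle=\langle p,\lambda\cdot\tau(p)\rangle,$$
with $V$ invariant. The locked inertia tensor $\II(y):\g\to\g^*$ and the
augmented potential are defined by
$$\II(y)(\lambda)=\J(\FL(\lambda\cdot y)),\qquad
V_\eta(y)=V(y)-\tfrac12\|\eta\cdot y\|^2 .$$
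Put $x=\tau(z)$ and $H=G_x$. Then $\eta$ is a velocity if and only if
$z=\FL(\eta\cdot x)$ and $\ed V_\eta(x)=0$, and one has $K=H\cap G_\mu$; see
\cite[Sections 3 and 4]{Ro}. The image of $\II(x)$ is the annihilator
$\h^\circ$. We give it the norm $\|\II(x)(\lambda)\|=\|\lambda\cdot x\|$.

Let $\Sl=(\g\cdot x)^\perp$ be the linear slice, whose dimension is
$\dim Q-\dim G+\dim H$. Define
$$\Sigma=\{v\in T_xQ\,:\,v\perp\g_\mu\cdot x,\
(\D\II\cdot v)(\xi)\in\h^\circ\},\qquad
\corr_\eta(x)(v,v)=\|(\D\II\cdot v)(\eta)\|^2 .$$
By Lemma \ref{split} below, $\corr_\eta(x)$ is defined on $\Sigma$ for every
velocity $\eta$. These are the space $\Sigma$ and the correction term of
\cite{Ro} (see the proof of Proposition 6.1 there), and the main theorem of
that paper reads as follows.

\begin{thm}[{\cite[Theorem 4.1]{Ro}}]\label{old}
Let $G_\mu$ be compact. If $\ed_x^2V_\xi+\corr_\xi(x)$ is positive definite
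on $\Sigma$, or if $\Sl=0$ and it is negative definite on $\Sigma$, then $z$
is $G_\mu$-stable.
\end{thm}

\section{The Hessian on the zero cone of the symplectic normal space}

The \emph{zero cone} is $Z=\J_N^{-1}(0)$. By \eqref{hessN}, the Hessians of
all the functions $h_\eta$ agree on $Z$. We say that $q$ is \emph{positive
on $Z$} if $q>0$ on $Z\setminus\{0\}$, and \emph{definite on $Z$} if $q$ or
$-q$ is positive on $Z$. Both conditions are open in $q$, because $Z$ meets
the unit sphere in a compact set.

We first express them on configuration space for a simple mechanical system.
Identify $\Sl^*$ with the annihilator of $\g\cdot x$ in $T_x^*Q$, regarded
as a space of vertical vectors at $z$. For a velocity $\eta$, put
$$E=\{(v,\sigma)\in T_xQ\times\g^*\,:\,
\sigma-(\D\II\cdot v)(\eta)\in\h^\circ\},$$
and on this space define
\begin{equation}\label{B}
B_\eta(v,\sigma)=\ed_x^2V_\eta(v,v)+\|\sigma-(\D\II\cdot v)(\eta)\|^2 .
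\end{equation}
In particular $B_\eta(v,0)=(\ed_x^2V_\eta+\corr_\eta(x))(v,v)$.

\begin{lemma}\label{split}
The map $u\mapsto(v,\sigma)=(T_z\tau(u),T_z\J(u))$ has kernel $\Sl^*$ and
image $E$, so $E$ does not depend on $\eta$. There is a linear map
$\gamma_\eta:T_z\PP\to\Sl^*$, equal to the identity on $\Sl^*$, such that
$$\ed_z^2h_\eta(u,u)=B_\eta(v,\sigma)+\|\gamma_\eta(u)\|^2 .$$
\end{lemma}

\begin{proof}
For $p\in T_y^*Q$ let $\Pi(p)=p-\FL(\eta\cdot y)$. Then $\Pi(z)=0$ and
$$h_\eta(p)=V_\eta(y)+\tfrac12\|\Pi(p)\|^2,\qquad
\J(p)=\II(y)(\eta)+\J(\Pi(p)).$$
Let $\pi(u)\in T_x^*Q$ be the derivative along $u$ of the fibre component of
$\Pi$. Since $\pi$ is the identity on vertical vectors,
$u\mapsto(v,\pi(u))$ is an isomorphism onto $T_xQ\times T_x^*Q$.
Differentiating the two identities gives
$$\ed_z^2h_\eta(u,u)=\ed_x^2V_\eta(v,v)+\|\pi(u)\|^2,\qquad
\sigma=(\D\II\cdot v)(\eta)+\J(\pi(u)).$$
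In the orthogonal sum $T_x^*Q=\FL(\g\cdot x)\oplus\Sl^*$, the linear map
$\J$ sends the first summand isometrically onto $\h^\circ$ and vanishes on
the second. The lemma follows, with $\gamma_\eta(u)$ the $\Sl^*$-component
of $\pi(u)$.
\end{proof}

Since $K=H\cap G_\mu$, the map $T_z\tau$ sends $\g_\mu\cdot z$ isomorphically
onto $\g_\mu\cdot x$. We may therefore identify $N$ with
$\{u\in\ker T_z\J:T_z\tau(u)\perp\g_\mu\cdot x\}$. By the lemma this space
projects onto $\Sigma$ with kernel $\Sl^*$. Let $N_v$ be the fibre over
$v\in\Sigma$.

\begin{prop}\label{minimax}
For every $v\in\Sigma$,
$$\sup_{\zeta\in\kk}B_{\xi+\zeta}(v,0)=\min\{2q(w)\,:\,w\in N_v\cap Z\},$$
where the minimum of the empty set is $+\infty$. Moreover $\Sl^*\subset Z$,
and $2q=\|\cdot\|^2$ on $\Sl^*$.
\end{prop}

\begin{proof}
Use $\gamma=\gamma_\xi(w)\in\Sl^*$ as an affine coordinate on $N_v$, and put
$b=B_\xi(v,0)$, so that $2q=b+\|\gamma\|^2$. By \eqref{hessN} and Lemma
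\ref{split},
\begin{equation}\label{fibre}
b+\|\gamma\|^2-2\langle\J_N,\zeta\rangle
=B_{\xi+\zeta}(v,0)+\|\gamma_{\xi+\zeta}\|^2\quad\text{on }N_v .
\end{equation}
For $v=0$ this gives the last assertion. In general
$\gamma_{\xi+\zeta}-\gamma$ is constant on $N_v$, so $\J_N$ is affine there,
say $2\J_N=\nu+M\gamma$ with $M:\Sl^*\to\kk^*$ linear. Minimizing
\eqref{fibre} over $\gamma$ gives
$$B_{\xi+\zeta}(v,0)=b-\langle\nu,\zeta\rangle-\tfrac14\|M^*\zeta\|^2 .$$
If $\nu\notin\mathrm{im}\,M$, then $N_v\cap Z$ is empty, and this expression
is unbounded above on $\ker M^*$. Otherwise $\nu=-M\gamma_0$ with
$\gamma_0\in(\ker M)^\perp=\mathrm{im}\,M^*$, and the expression equals
$b+\|\gamma_0\|^2-\|\gamma_0-\frac12M^*\zeta\|^2$. Its maximum is
$b+\|\gamma_0\|^2$, which is also the minimum of $2q$ on
$N_v\cap Z=\gamma_0+\ker M$.
\end{proof}

The rest of this section concerns an arbitrary symplectic representation $N$
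of a compact group $K$ and an invariant quadratic form $q$. Call $q$
\emph{elliptic} if the linear vector field $X_q$ is semisimple with
imaginary spectrum. An \emph{escaping solution} of an invariant Hamiltonian
on $N$ is a nonzero solution that tends to $0$ as $t\to-\infty$. It lies in
$Z$, since $\J_N$ is conserved.

Any compact subgroup of $\mathrm{Sp}(N)$ preserves a Hermitian structure on
$N$ for which $X_F=i\nabla F$ for all functions $F$. Here the gradient
refers to the real part $(\cdot,\cdot)$ of the Hermitian product. If the
spectrum of $X_q$ is imaginary, the flow of the semisimple part $L_s$ of
$X_q$ is bounded and commutes with $K$. In that case we choose a Hermitian
structure invariant under both $K$ and this flow.

\begin{lemma}\label{nonelliptic}
If $q$ is not elliptic, then there are invariant quadratic forms arbitrarily
close to $q$ which have an escaping solution.
\end{lemma}

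\begin{proof}
The spectrum of a linear Hamiltonian vector field is symmetric about $0$. So
it suffices to produce an eigenvalue off the imaginary axis. If $X_q$ has
none, write $X_q=L_s+L_n$ with $L_n\neq0$ nilpotent. The transpose $L_n^t$
is infinitesimally symplectic, and commutes with $K$ and $L_s$ because $L_n$
does. For $\delta>0$,
$$\mathrm{tr}\,\big((L_n+\delta L_n^t)^2\big)
=2\delta\,\mathrm{tr}\,(L_nL_n^t)>0 .$$
Thus $L_n+\delta L_n^t$ has an eigenvalue off the imaginary axis. It
commutes with $L_s$, so the same is true of $X_q+\delta L_n^t$.
\end{proof}

In the elliptic case we use the following classical facts \cite{KeNe,MFK}.
Let $\Gamma\subset\mathrm{GL}(N)$ be the complexification of the image of
$K$. Every element of $\Gamma$ has the form $k\,e^{i\zeta}$ with $k\in K$
and $\zeta\in\kk$. The $K$-invariant complex polynomials on $N$ are
$\Gamma$-invariant and form a finitely generated algebra. Those without
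constant term all vanish at $w$ if and only if
$0\in\overline{\Gamma\cdot w}$.

\begin{prop}\label{resonance}
Suppose that $q$ is not definite on $Z$. Then there are invariant quadratic
forms $q'$ arbitrarily close to $q$, each with an invariant real polynomial
$F=q'+O(|w|^3)$ that has an escaping solution.
\end{prop}

\begin{proof}
By Lemma \ref{nonelliptic} we may assume that $q$ is elliptic. Then
$q(w)=\frac12(Aw,w)$ with $A$ Hermitian and commuting with $K$, and
$$Z=\{w\,:\,(i\zeta w,w)=0\ \text{for all }\zeta\in\kk\}.$$
The maps $e^{sA}$ act diagonalizably on the invariants of each degree. So we
can choose nonzero homogeneous generators $f_j$ of the invariant algebra, of
degrees $d_j>0$, such that
$$f_j(e^{sA}w)=e^{s\alpha_j}f_j(w)\qquad(s\in\mathbb C),$$
with $\alpha_j$ real.

\emph{We claim that some $\alpha_j$ is $\le0$.} By hypothesis there is
$w\in Z\setminus\{0\}$ with $q(w)\le0$. For Hermitian $C$ one has
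$|e^Cw|^2\ge|w|^2+2(Cw,w)$. Taking $C=i\zeta-sA$ with $s\ge0$, we get
\begin{equation}\label{KN}
|k\,e^{i\zeta}e^{-sA}w|^2\ge|w|^2-4s\,q(w)\ge|w|^2 .
\end{equation}
Let $w_s$ be a point of least norm in the closure of
$\Gamma\cdot e^{-sA}w$. Then $|w_s|\ge|w|$ by \eqref{KN}. Also $w_s\in Z$,
because $t\mapsto|e^{it\zeta}w_s|^2$ is minimal at $t=0$.

Suppose that all the $\alpha_j$ are positive. Then
$f_j(w_s)=e^{-s\alpha_j}f_j(w)\to0$ as $s\to\infty$. Hence $w_s/|w_s|$
accumulates at a unit vector $w_\infty\in Z$ at which every $f_j$ vanishes,
and so $0\in\overline{\Gamma\cdot w_\infty}$. But the estimate \eqref{KN}
with $s=0$ holds at every point of $Z$, and shows that
$\Gamma\cdot w_\infty$ avoids the open unit ball. This contradiction proves
the claim.

The same argument applied to $-q$ gives a generator $f_l$ with
$\alpha_l\ge0$. Consider the products $f=f_j^af_l^b$ of degree
$d=ad_j+bd_l\ge3$, and put $\alpha=a\alpha_j+b\alpha_l$. The ratios
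$\alpha/d$ are dense in $[\alpha_j/d_j,\alpha_l/d_l]$, so we can make
$|\alpha/d|$ as small as we wish. Set
$$A'=A-\frac{\alpha}{d}\,\mathrm{Id},\qquad q'(w)=\tfrac12(A'w,w),\qquad
F=q'-\mathrm{Im}\,f .$$
Then $f$ is nonzero and invariant under the unitary maps $e^{itA'}$. The
Cauchy--Riemann equations give
$\nabla\,\mathrm{Im}f=i\nabla\,\mathrm{Re}f$, whence
$$X_F(w)=iA'w+\nabla\,\mathrm{Re}f(w).$$
Let $\mathrm{Re}f$ attain its maximum $c>0$ on the unit sphere at $w_0$. By
homogeneity, $\nabla\,\mathrm{Re}f(rw_0)=cd\,r^{d-1}w_0$ for $r>0$.
Therefore
$$w(t)=\big(-cd(d-2)\,t\big)^{-1/(d-2)}\,e^{itA'}w_0,\qquad t<0,$$
is an escaping solution of $F$.
\end{proof}

\section{Robust stability of singular relative equilibria}

Fix a norm on $\g^*$ and a $G$-invariant Riemannian metric on $\PP$, with
distance function $\dist$. The metric exists because the action is proper.
If $G_\mu$ preserves an inner product on $\g$, we take the norm to be
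$G_\mu$-invariant. We now have everything needed for the main result.

\begin{thm}[sharp reduced Energy-Momentum Method]\label{main}
Let $z$ be a relative equilibrium of a simple mechanical system, with base
point $x$ and momentum $\mu$. The following are equivalent.
\begin{itemize}
\item[(i)] For every nonzero $v\in\Sigma$ there is a velocity $\eta$, which
may depend on $v$, such that
$$\big(\ed_x^2V_\eta+\corr_\eta(x)\big)(v,v)>0;$$
or else $\Sl=0$ and the same statement holds with $<0$ in place of $>0$.
\item[(ii)] The form $q$ is definite on $Z$.
\item[(iii)] The relative equilibrium is robustly leafwise stable.
\end{itemize}
If $G_\mu$ is compact, or more generally preserves an inner product on $\g$,
these conditions are also equivalent to:
\begin{itemize}
\item[(iv)] The relative equilibrium is robustly $G_\mu$-stable.
\end{itemize}
In that case they imply that, for some $C>0$, all solutions $y(t)$ starting
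near $z$ satisfy
\begin{equation}\label{estimate}
\dist(y(t),G_\mu\cdot z)^2\le
C\big(|h(y(0))-h(z)|+|\J(y(0))-\mu|\big).
\end{equation}
If {\rm(ii)} fails, there are smooth invariant functions $\varphi$, with
$\ed\varphi(z)=0$ and arbitrarily small in $C^2(\mathcal C)$, such that $z$
is neither leafwise stable nor $G$-stable for $h+\varphi$.

The assertions not involving {\rm(i)} hold for every symmetric Hamiltonian
system.
\end{thm}

\begin{proof}
\emph{Equivalence of {\rm(i)} and {\rm(ii)}.} By Proposition \ref{minimax},
$q$ is positive on $Z$ if and only if the first alternative in (i) holds. If
$\Sl\ne0$, then $-q$ is not positive on $Z$, since $\Sl^*\subset Z$. If
$\Sl=0$, then $N_v$ is a single point $w$ and
$B_{\xi+\zeta}(v,0)=2q(w)-2\langle\J_N(w),\zeta\rangle$. This is negative
for some $\zeta$ exactly when $w\notin Z$ or $q(w)<0$. So the second
alternative says that $-q$ is positive on $Z$. The rest of the proof does
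not use the mechanical structure.

\emph{Sufficiency of {\rm(ii)}.} Consider the conserved function
$$\LL=|h-h(z)|+|\J-\mu| .$$
Let $\MM$ be a small submanifold through $z$ whose tangent space is
complementary to $\g_\mu\cdot z$. Identify it by a chart with a ball in
$T_z\MM$. We claim that $\LL(y)\ge c|y|^2$ on $\MM$ near $z$, for some
$c>0$.

If not, there are $y_n\in\MM$ with $t_n=|y_n|\to0$, $\LL(y_n)=o(t_n^2)$ and
$y_n/t_n\to u\ne0$. Then $T_z\J(u)=0$, and
$h_\eta(y_n)-h_\eta(z)=o(t_n^2)$ for every velocity $\eta$. Hence
$\ed_z^2h_\eta(u,u)=0$ for all of them. By \eqref{hessN}, $u$ represents a
nonzero point of $Z$ at which $q$ vanishes, contrary to (ii).

The set $G_\mu\cdot\MM$ is a neighbourhood of $z$. The restriction of $\LL$
to $\J^{-1}(\mu)$ is $G_\mu$-invariant, and so is $\LL$ itself if the norm
is. It follows that there are $r,C>0$ such that
$$\dist(y,G_\mu\cdot z)\le r\quad\Longrightarrow\quad
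\dist(y,G_\mu\cdot z)^2\le C\LL(y).$$
This holds for $y\in\J^{-1}(\mu)$ in general, and for all $y$ if the norm is
invariant. In either case, a solution that starts at distance less than $r$
with $C\LL<r^2$ can never reach distance $r$, and so satisfies
\eqref{estimate}. Every $G_\mu$-invariant neighbourhood of $z$ contains all
points close enough to $G_\mu\cdot z$. This proves leafwise stability, and
$G_\mu$-stability when the norm is invariant.

If $z$ is also a relative equilibrium of a $C^2$-close Hamiltonian $h'$, the
quadratic part of $\bar h'(0,\cdot)$ is close to $q$, while $Z$ is
unchanged. So (ii) persists, and the stability is robust.

\emph{Necessity of {\rm(ii)}.} Suppose that (ii) fails. Take
$F=q'+O(|w|^3)$ and an escaping solution $w(t)$ from Proposition
\ref{resonance}. Let $\beta$ be a smooth $K$-invariant function on
$\pp^*\times N$, supported in the unit ball and equal to $1$ near $0$. For
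small $\delta>0$ define
$$\varphi([g,\rho,w])=\beta(\rho/\delta,w/\delta)\,
\big(h(z)+F(w)-\bar h(0,w)\big),$$
and extend it by zero. Its support is closed in $\PP$ by properness, so
$\varphi$ is smooth and invariant. The second factor is
$(q'-q)(w)+O(|w|^3)$. Hence $\ed\varphi(z)=0$ and
$$\|\varphi\|_{C^2(\mathcal C)}\le C_0\|q'-q\|+C_F\,\delta ,$$
where $C_0$ is independent of $F$ and neither constant depends on $\delta$.
Choosing first $q'$ and then $\delta$ makes this arbitrarily small.

Put $h'=h+\varphi$. There is $T$ such that $\bar h'(0,\cdot)=h(z)+F$ near
$w(t)$ for all $t\le T$. For these $t$ let
$\lambda(t)=\D_\rho\bar h'(0,w(t))\in\pp$. Evaluate \eqref{MGSform} at
$(e,0,w(t))$ on the vectors $(\lambda(t),0,\dot w(t))$ and
$(\lambda_2,\rho_2,w_2)$. We have $\J_N(w(t))\equiv0$, the space $\kk^*$
annihilates $\pp$, and $\lambda(t)\in\g_\mu$. So the result is
$$\langle\rho_2,\lambda(t)\rangle+\ed F(w(t))\cdot w_2 ,$$
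which is the derivative of $h'$ along the second vector. The first vector
therefore represents $X_{h'}$.

Given $t_0<T$, solve $\dot g=g\,\lambda(t)$ in $G_\mu$ with $g(t_0)=e$. Then
$[g(t),0,w(t)]$ is a solution of $X_{h'}$ in $\J^{-1}(\mu)$. Its value at
$t_0$ tends to $z$ as $t_0\to-\infty$. At time $T$ it lies outside the fixed
$G$-invariant neighbourhood $\{|\rho|+|w|<|w(T)|\}$ of $z$. Thus $z$ is not
leafwise stable, $G_\mu$-stable or $G$-stable for $h'$.
\end{proof}

\paragraph{\bf Remark.} Theorem \ref{old} is the case of (i) in which
$\eta=\xi$ serves for every $v$. Likewise, the hypothesis of \cite{MoRo11}
implies (ii), by \eqref{hessN}. Condition (i) is explicit: the proof of
Proposition \ref{minimax} shows that the best velocity for a given $v$ is
found by maximizing a concave polynomial of degree at most two on $\kk$.

\section{An example: A quaternionic gyroscopic oscillator}

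Let $Q=\HH\times\mathrm{Im}\,\HH\times S^1$, where $\HH$ denotes the
quaternions, with coordinates $(a,b,\theta)$. The group
$G=\mathrm{Sp}(1)\times S^1$ acts by
$(g,\phi)\cdot(a,b,\theta)=(ga,gb\bar g,\theta+\phi)$. We take the invariant
metric and potential
$$|\dot a|^2+|\dot b|^2+\big(\dot\theta+\langle a\qi,\dot a\rangle\big)^2,
\qquad V=-\tfrac k2|a|^2+\tfrac\ell2|b|^2+V_3(a,b).$$
Here $k,\ell>0$, and $V_3$ is any invariant function vanishing to third
order at the origin. After reduction by $S^1$, the variable $a$ describes a
charged particle on a hilltop in a uniform magnetic field, coupled through
$V_3$ to an oscillator $b$. The invariant cubic term
$\langle b,a\mathbf j\bar a\rangle$ is allowed, so in general there is no
additional symmetry $a\mapsto ae^{\qi s}$.

For $\eta=(\zeta,\Omega)\in\mathrm{Im}\,\HH\times\R=\g$ we have
$$\langle\II(a,b,\theta)(\eta),\eta\rangle=|\zeta|^2|a|^2+4|\zeta\times b|^2
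+\big(\Omega+\langle a\qi\bar a,\zeta\rangle\big)^2 .$$
Fix $\Omega>0$. The uniform rotation of $\theta$ with speed $\Omega$ at
$a=b=0$ is a relative equilibrium, with $G_\mu=G$ and $K=H=\mathrm{Sp}(1)$.
Its velocities are the pairs $(\zeta,\Omega)$ with $\zeta$ arbitrary. Since
$\D\II$ vanishes at $x$, there is no correction term and
$\Sigma=\Sl=\HH\times\mathrm{Im}\,\HH$. For $v=(a,b)$ we find
\begin{equation}\label{Bex}
B_\eta(v,0)=-(k+|\zeta|^2)|a|^2-2\Omega\langle a\qi\bar a,\zeta\rangle
+\ell|b|^2-4|\zeta\times b|^2 .
\end{equation}

\emph{No single velocity proves stability.} Given $\zeta$, choose $a\ne0$
with $a\qi\bar a\perp\zeta$, and $b=0$. Then \eqref{Bex} is negative. As
$\Sl\ne0$, Lemma \ref{split} shows that $\ed_z^2h_\eta$ is indefinite on $N$
for every $\eta$. The tests of \cite{LeSi,OrRa99,MoRo11,Ro} are therefore
inconclusive for all values of the parameters.

To apply Theorem \ref{main}, put
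$$k_*=\max_{0\le s\le\sqrt\ell/2}(2\Omega s-s^2)=
\begin{cases}\Omega\sqrt\ell-\ell/4,&\ell<4\Omega^2,\\
\Omega^2,&\ell\ge4\Omega^2.\end{cases}$$
If $k<k_*$, choose $0\le s<\sqrt\ell/2$ with $2\Omega s-s^2>k$. Take
$\zeta=-s\,a\qi\bar a/|a|^2$ if $a\ne0$, and $\zeta=0$ otherwise. Then
$$B_\eta(v,0)\ge(2\Omega s-s^2-k)|a|^2+(\ell-4s^2)|b|^2>0\qquad(v\ne0),$$
so (i) holds. Conversely, take $|a|=1$ and $b\perp a\qi\bar a$ with
$|b|^2=t$. For any $\zeta$, writing $s=-\langle a\qi\bar a,\zeta\rangle$, we
have
$$B_\eta(v,0)\le-k+\ell t+2\Omega s-(1+4t)s^2
\le-k+\ell t+\frac{\Omega^2}{1+4t}.$$
The minimum of the right side over $t\ge0$ is $k_*-k$, so (i) fails if
$k\ge k_*$. We conclude that \emph{the relative equilibrium is robustly
$G_\mu$-stable if and only if $k<k_*$.}

\paragraph{\bf Remark.} The linearized frequencies are $\sqrt\ell$ and
$\Omega\pm\sqrt{\Omega^2-k}$, so spectral stability holds up to
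$k=\Omega^2$. For $\ell<4\Omega^2$ the threshold $k_*$ is strictly smaller.
It is the value of $k$ at which the $1:2$ resonance
$\sqrt\ell=2(\Omega-\sqrt{\Omega^2-k})$ occurs.

\section{Arbitrary momentum values}

For a general group, solutions with momentum close to $\mu$ can travel along
coadjoint orbits that lead away from the orbit of $\mu$. Following
\cite{PRW04}, we record where they can go. Choose a linear complement $W$ to
$\g\cdot\mu$ in $\g^*$, and an open ball $U\subset W$ centred at $0$. Any
choice is allowed. Say that $\sigma,\sigma'\in U$ are \emph{linked} if there
is a smooth path $g(t)$ in $G$, $0\le t\le1$, such that
$$g(0)=e,\qquad g(t)\cdot(\mu+\sigma)\in\mu+U,\qquad
g(1)\cdot(\mu+\sigma)=\mu+\sigma'.$$

\begin{defn}
Let $\TT\subset W$ be the set of limits of sequences $\sigma_n'$ that are
linked to sequences $\sigma_n\to0$. An element $\eta\in\g$ is \emph{tame} if
$\langle\sigma,\eta\rangle=O(|\sigma|^2)$ on $\TT$. For $\sigma\in W$, put
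$$\kappa_\eta(\sigma)=\inf\Big\{\liminf_{n\to\infty}
\frac{2\langle\sigma_n,\eta\rangle}{t_n}\ :\ t_n\downarrow0,\
\sigma_n\to\sigma,\ t_n\sigma_n\in\TT\Big\}\in[-\infty,+\infty].$$
\end{defn}

Thus $\TT$ is a transverse version of the $T_2$-set of \cite{PRW04}, and our
tameness is a quantitative form of theirs. The function $\kappa_\eta$ equals
$+\infty$ outside the tangent cone of $\TT$ at $0$, that is, when no such
sequences exist. It depends only on the coadjoint action, and is easy to
find in the usual cases.

\begin{prop}\label{compute}
Let $U$ be small enough, and let $G_\mu^0$ be the identity component of
$G_\mu$.
\begin{itemize}
\item[(i)] If the coadjoint orbits near $\mu$ all have the same dimension,
then $\TT=\{0\}$.
\item[(ii)] If $W$ is $G_\mu^0$-invariant and the adjoint $G^0_\mu$-orbit of
$\eta$ is bounded, then $\eta$ annihilates $\TT$. So $\eta$ is tame, and
$\kappa_\eta=0$ on the tangent cone.
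\item[(iii)] If $\eta=\ed\phi(\mu)$ for a smooth Casimir $\phi$ defined near
$\mu$, then $\eta$ is tame, and
$\kappa_\eta(\sigma)=-\ed^2_\mu\phi(\sigma,\sigma)$ on the tangent cone.
\end{itemize}
\end{prop}

\begin{proof}
For small $\sigma$, the map $\lambda\mapsto\lambda\cdot(\mu+\sigma)$ sends
$\nn$ isomorphically onto a complement of $W$. Along a linking path
$\mu+\sigma(t)$, the element $\lambda=\dot gg^{-1}$ satisfies
$\lambda\cdot(\mu+\sigma)=\dot\sigma\in W$.

In case (i), $\g\cdot(\mu+\sigma)=\nn\cdot(\mu+\sigma)$, so $\dot\sigma=0$.
In case (ii), $\g_\mu\cdot(\mu+\sigma)\subset W$, so $\lambda\in\g_\mu$ and
$g(t)\in G^0_\mu$. Then
$|\langle\sigma',\eta\rangle|
=|\langle\sigma,\mathrm{Ad}_{g(1)^{-1}}\eta\rangle|\le C|\sigma|$ for linked
points, and we pass to the limit. In case (iii), $\phi(\mu+\sigma)=\phi(\mu)$
on $\TT$, and Taylor's formula gives the result.
\end{proof}

The next lemma holds for every symmetric Hamiltonian system. Its proof
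combines the confinement argument of \cite{Montaldi,PRW04} with the
decomposition of equivariant vector fields of \cite{Krupa}.

\begin{lemma}\label{confine}
Let $N_W$ be a complement to $\g_\mu\cdot z$ in $(T_z\J)^{-1}(W)$. If $z$ is
not $G$-stable, there are a nonzero $u\in N_W$ and sequences
$t_n\downarrow0$ and $\sigma_n\to T_z\J(u)$, with $t_n\sigma_n\in\TT$, such
that for every velocity $\eta$
\begin{equation}\label{limit}
\ed_z^2h_\eta(u,u)+\lim_{n\to\infty}
\frac{2\langle\sigma_n,\eta\rangle}{t_n}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $T_z\J(\g\cdot z)=\g\cdot\mu$, the map $\J$ is transverse to $\mu+W$
at $z$, and $N_W$ is a complement to $\g\cdot z$ in $T_z\PP$. Choose a
submanifold $\MM\subset\J^{-1}(\mu+U)$ through $z$ with tangent space $N_W$,
and identify it by a chart with a ball in $N_W$. If $\MM$ is small, there is
a unique smooth decomposition
$$X_h(y)=Y(y)+\lambda(y)\cdot y,\qquad y\in\MM,$$
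with $Y$ tangent to $\MM$ and $\lambda(y)\in\pp\oplus\nn$. Note that
$Y(z)=0$.

Let $y(t)$ be an integral curve of $Y$, and let $\dot g=g\,\lambda(y(t))$
with $g(0)=e$. Then $g(t)\cdot y(t)$ is an integral curve of $X_h$. Hence
$h(y(t))$ is constant, and $\J(y(t))=g(t)^{-1}\cdot\J(y(0))$. In particular
$\J(y(t))-\mu$ is linked to $\J(y(0))-\mu$.

The $G$-saturation of a neighbourhood of $z$ in $\MM$ is a neighbourhood of
$z$ in $\PP$. So if $z$ were Lyapunov stable for $Y$, it would be
$G$-stable. Consequently, for every small $r>0$, there are integral curves
of $Y$ that start arbitrarily close to $z$ and reach the sphere $|y|=r$.
Their points of arrival accumulate at a point $y_r$ of that sphere, with
$h(y_r)=h(z)$ and $\J(y_r)-\mu\in\TT$.

Choose $t_n\downarrow0$ such that $y_{t_n}/t_n$ converges to a unit vector
$u$, and put $\sigma_n=(\J(y_{t_n})-\mu)/t_n$. Then
$\sigma_n\to T_z\J(u)$, and
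$$0=h(y_{t_n})-h(z)=\tfrac12t_n^2\,\ed_z^2h_\eta(u,u)+o(t_n^2)
+t_n\langle\sigma_n,\eta\rangle ,$$
which is \eqref{limit}.
\end{proof}

For a simple mechanical system, we enlarge $\Sigma$ to the space
$$\widehat\Sigma=\{(v,\sigma)\in E\,:\,v\perp\g_\mu\cdot x,\ \sigma\in W\}.$$

\begin{thm}[reduced Energy-Momentum Method for arbitrary groups]
\label{general}
Let $z$ be a relative equilibrium of a simple mechanical system, with no
assumption on $\mu$, $G_\mu$ or $G_z$. Suppose that
\begin{itemize}
\item[(i)] some velocity of $z$ is tame, and
\item[(ii)] for every nonzero $(v,\sigma)\in\widehat\Sigma$ there is a
velocity $\eta$ such that
$$\ed_x^2V_\eta(v,v)+\|\sigma-(\D\II\cdot v)(\eta)\|^2
+\kappa_\eta(\sigma)>0 .$$
\end{itemize}
Then $z$ is $G$-stable. If $\Sl=0$, hypothesis {\rm(i)} is not needed, and
for each $(v,\sigma)$ the inequality in {\rm(ii)} may be replaced by
$B_\eta(v,\sigma)<\kappa_{-\eta}(\sigma)$.
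\end{thm}

\begin{proof}
Suppose that $z$ is not $G$-stable. Apply Lemma \ref{confine} with
$$N_W=\{u\,:\,T_z\J(u)\in W,\ T_z\tau(u)\perp\g_\mu\cdot x\},$$
and let $(v,\sigma)\in\widehat\Sigma$ be the image of the resulting vector
$u$. By Lemma \ref{split} and \eqref{limit}, every velocity satisfies
$$B_\eta(v,\sigma)+\kappa_\eta(\sigma)\le-\|\gamma_\eta(u)\|^2\le0 .$$
So $(v,\sigma)=0$ by (ii), and $u\in\Sl^*$. For a tame velocity
$\langle\sigma_n,\eta\rangle/t_n=O(|\sigma_n|^2)\to0$. Then \eqref{limit}
gives $\|u\|^2=0$, a contradiction.

If $\Sl=0$, then $(v,\sigma)\ne0$ and
$\ed_z^2h_\eta(u,u)=B_\eta(v,\sigma)$. Now \eqref{limit} gives
$\kappa_{-\eta}(\sigma)\le B_\eta(v,\sigma)\le-\kappa_\eta(\sigma)$ for
every velocity, which excludes both inequalities.
\end{proof}

\begin{cor}\label{separated}
Suppose that $\TT=\{0\}$, for instance that the coadjoint orbits near $\mu$
all have the same dimension. Then conditions {\rm(i)--(iii)} of Theorem
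\ref{main} are equivalent to robust $G$-stability.
\end{cor}

\begin{proof}
Necessity is part of Theorem \ref{main}. Conversely, if $z$ is not
$G$-stable, Lemma \ref{confine} gives
$u\in\ker T_z\J\setminus\g_\mu\cdot z$ with $\ed_z^2h_\eta(u,u)=0$ for all
velocities. By \eqref{hessN}, $q$ is not definite on $Z$. Since definiteness
on $Z$ is an open condition, it implies robust $G$-stability.
\end{proof}

\paragraph{\bf The example over the hyperbolic plane.}
In Section 5, suppose that $V_3$ is also invariant under the action
$a\mapsto ae^{\qi s}$ of $\mathrm{SO}(2)$. Form the bundle
$\mathrm{SL}(2,\R)\times_{\mathrm{SO}(2)}Q$ over the hyperbolic plane, with
symmetry group $G=\mathrm{SL}(2,\R)\times\mathrm{Sp}(1)\times S^1$. Let
$\mathfrak{sl}(2,\R)=\mathfrak{so}(2)\oplus\mathfrak m$ be the Cartan
decomposition. Extend the metric of the fibre $Q$ to an invariant metric by
making the $\mathfrak m$-directions orthogonal to that fibre, with a fixed
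invariant inner product on $\mathfrak m$.

The same steady rotation now has $G_\mu=G$, which preserves no inner product
on $\g$, and $K=H=\mathrm{SO}(2)\times\mathrm{Sp}(1)$. Here $W=\g^*$. The
Casimirs of the three factors show that $\TT$ lies in the nilpotent cone of
$\mathfrak{sl}(2,\R)^*$. It contains the small nilpotent elements, so
$\TT\neq\{0\}$. The velocities $(0,\zeta,\Omega)$ annihilate $\TT$, and are
therefore tame.

For $(v,\sigma)\in\widehat\Sigma$ the vector $v=(a,b)$ is tangent to the
fibre, and $(\D\II\cdot v)(\eta)=0$ for these velocities. So
$\sigma\in\h^\circ$. This space meets the nilpotent cone only at $0$, hence
$\kappa_\eta(\sigma)=+\infty$ for $\sigma\ne0$. For $\sigma=0$ we recover
\eqref{Bex}. By Theorem \ref{general}, the relative equilibrium is
$G$-stable whenever $k<k_*$.

\section{Some remarks on the scope of the results}

\paragraph{\bf When one velocity is enough.}
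Non-Abelian isotropy is essential in the example of Section 5.

\begin{prop}\label{abelian}
If $\kk$ is Abelian and $q$ is definite on $Z$, then $\ed_z^2h_\eta$ is
definite on $N$ for some velocity $\eta$.
\end{prop}

\begin{proof}
We may assume that $q$ is positive on $Z$. Then so are all nearby forms, and
none of these has an escaping solution, since a form vanishes along its
escaping solutions. By Lemma \ref{nonelliptic}, $q$ is elliptic.
Simultaneous diagonalization gives $q=\sum a_j|w_j|^2$ and
$\J_N=\sum\beta_j|w_j|^2$, with $a_j\in\R$ and $\beta_j\in\kk^*$.

Positivity on $Z$ says that the convex hull of the points $(a_j,\beta_j)$
misses the ray $(-\infty,0]\times\{0\}$. By strict separation there are
$c\ge0$ and $\zeta\in\kk$ with $ca_j-\langle\beta_j,\zeta\rangle>0$ for all
$j$. Increasing $c$ slightly and rescaling, we may take $c=1$. Now use
\eqref{hessN}.
\end{proof}

With Theorem \ref{main}, this shows that for compact $G_\mu$ and Abelian
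$\kk$ the sufficient condition of \cite{MoRo11} is also necessary for robust
stability. In particular this is so for the classical methods of
\cite{Patrick,SiLeMar} for free actions.

\medskip
\paragraph{\bf The role of tameness.}
It is stated in \cite[Section 7]{Ro} that compactness of $G_\mu$ can be
replaced by the assumption that $\mu$ is split. Some further hypothesis is
needed, such as the invariant inner product of \cite{LeSi}. Let $Q=G$ be the
connected affine group of the line, with $[e_1,e_2]=e_2$. Take $V=0$ and the
left-invariant metric that makes this basis orthonormal. The momentum
$\mu=e_1^*$ has $G_\mu=G$, so it is split, and $\Sigma=0$. But the Euler
equations are $\dot\nu_1=-\nu_2^2$, $\dot\nu_2=\nu_1\nu_2$, and their
equilibrium $(1,0)$ is unstable. Here $\TT$ is a neighbourhood of $0$ in
$\g^*$, and the velocity $e_1$ is not tame.

\medskip
\paragraph{\bf Topological criteria and other sources.}
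For compact $G_\mu$, the sufficiency of condition (ii) in Theorem \ref{main}
can also be deduced from the stability of extremal relative equilibria
\cite{Montaldi}. Indeed, the proof in \cite{MoRo11} already passes through
the cone $Z$. What Theorem \ref{main} adds is the exact form of the
condition on configuration space, the estimate \eqref{estimate}, and above
all the necessity.

Theorem \ref{general} is modelled on the $T_2$-Energy-Momentum-Casimir
Method of \cite{PRW04}, which is proved there for free actions. An extension
to proper actions is announced in that paper, but we are not aware that it
has appeared. The observation that isotropy velocities may be unusable for
non-compact groups is due, in the Euclidean case, to \cite{PRW08}.

Multipliers that depend on the direction, and curvature terms such as
$\kappa_\eta$, are standard in the second order theory of constrained
optimization \cite{BoSh,BGYZZ}. The norm-minimizing argument in Proposition
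\ref{resonance} is that of Kempf and Ness \cite{KeNe}. For trivial $K$, the
resonant Hamiltonian built there is of the type introduced by Cherry
\cite{Cherry}.

\medskip
\paragraph{\bf Nature of the converse.}
The destabilizing perturbations of Theorem \ref{main} are invariant
Hamiltonians which need not be of the form kinetic plus potential energy. We
do not claim necessity within that smaller class, nor any converse to
Theorem \ref{general} when $\TT\ne\{0\}$.

The $C^2$ topology is the natural one for a test involving second
derivatives, and it cannot be replaced by the $C^\infty$ topology. In two
degrees of freedom, Arnold's stability theorem \cite{MeHa} provides a
$C^\infty$-open set of stable equilibria with indefinite Hessian. For
systems without symmetry, instability under real-analytic perturbations is a
much more delicate question, on which see the recent work \cite{FPSS}.

\end{document}
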